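\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\X}{\overline{X}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\ }

\begin{document}

\title{Peetre's $H^{\infty}$ theorem without Calder\'on's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peetre showed that Calder\'on's first interpolation space and its norm do not change when continuous boundary values are replaced by bounded, strongly measurable ones. We give an elementary proof, which rests on division by an explicit Cauchy integral.
\end{abstract}

\maketitle

\section*{0. Introduction}

Let $\X=(X_0,X_1)$ be a compatible pair of complex Banach spaces. Calder\'on's space $\X_\theta$ consists of the values at $\theta$ of functions holomorphic in a strip, with bounded continuous boundary values in $X_0$ on one side and in $X_1$ on the other. (See \cite{Cal}, or \cite{BL}, chap.~4.) The main theorem of Peetre's report \cite{Pee} (sec.~4 there) is that distributional boundary values in $L^\infty(X_0)$ and $L^\infty(X_1)$ give the same space, with the same norm. The purpose of this note is to prove that theorem, for an arbitrary pair and with equality of norms, by simpler means (sec.~4, theorem).

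Peetre averages the given function over short vertical segments and shows that the values of the averages at $\theta$ form a Cauchy sequence in $\X_\theta$. We keep this plan. To carry it out he needs three tools:

\smallskip
$1^\circ$ A boundary regularity lemma, proved with a cut-off and a Poisson integral.

$2^\circ$ Calder\'on's logarithmic inequality (\cite{Cal}, 9.4; \cite{BL}, lemma 4.3.2). Here lies the main difficulty. The usual proof majorizes the logarithms of the boundary norms by smooth functions, solves the Dirichlet problem in the strip, checks that the harmonic conjugate is continuous up to the boundary, exponentiates, and passes to the limit in the majorants.

$3^\circ$ Almost everywhere convergence of the averages, that is, Lebesgue's differentiation theorem for Bochner integrals.
\smallskip

None of these is used below. The point is that only \emph{averages} have to be estimated. An average over a segment of length $2\delta$ is dominated by the real part of a Cauchy integral whose poles lie at distance $\delta$ \emph{outside} the strip, because
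\[
\Real\frac1{\delta+is}\ge\frac1{2\delta}\qquad(-\delta\le s\le\delta).
\]
We divide by that integral (sec.~3). It is holomorphic across the boundary, so there is no boundary value problem to solve and no regularity to check. The resulting estimate is cruder than Calder\'on's, but it is needed only for convergence, and equality of norms is unaffected. The same division also replaces Calder\'on's inequality in Peetre's application to the Radon--Nikodym property (sec.~5; for that result see also \cite{Pis}, th.~8.34).

Some related work should be mentioned. Bounds for the interpolation norm by $L^1$ norms on the boundary are well known as consequences of $2^\circ$ (see \cite{Cal}, 9.4, and Cwikel--Kalton \cite{CK}, lemma~2). Lindemulder and Lorist \cite{LL} describe $\X_\theta$, up to equivalence of norms, by periodic $L^p$ boundary data. Cwikel \cite{Cw}, in his account of the duality theorem, avoids the boundary theory of conjugate functions in another way, working in the disc. Division by a function of positive real part is a familiar device in Hardy space theory (see e.g.\ the cut-off functions of Kislyakov--Zlotnikov \cite{KZ}, sec.~3.1), and Cauchy integrals with exterior poles and positive real part occur in Jones's solution of the $\overline\partial$ equation \cite{Jon}. What I have not seen elsewhere is the matching of the distance of the poles to the length of the average as a substitute for $2^\circ$.

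\section*{1. The spaces $H^\infty(\X)$ and $A(\X)$.}

Write $z=x+iy$, let $S$ be the strip $0\le x\le1$, and let $S^i$ be its interior. Put $\Sigma=X_0+X_1$ and fix $\theta\in(0,1)$. The index $k$ takes the values $0,1$. Integrals without limits are over $\mathbb R$, and $L^p(X)$ is the Bochner space of strongly measurable $X$ valued functions on $\mathbb R$.

A bounded holomorphic function $f:S^i\to\Sigma$ belongs to $H^\infty(\X)$ if there are functions $f_k\in L^\infty(X_k)$ such that
\begin{equation*}
\lim_{x\to k}\int f(x+it)\varphi(t)\,dt=\int f_k(t)\varphi(t)\,dt\quad\text{in }\Sigma \tag{1}
\end{equation*}
for all $\varphi\in C_c^\infty(\mathbb R)$.\footnote{See note $\langle1\rangle$.} Since $f$ and $f_k$ are bounded in $\Sigma$, (1) then holds by density for all $\varphi\in L^1$. The norm is $\|f\|=\max_k\|f_k\|_{L^\infty(X_k)}$.

The subspace $A(\X)$ consists of the bounded continuous functions $g:S\to\Sigma$, holomorphic in $S^i$, for which $y\mapsto g(k+iy)$ is bounded and continuous into $X_k$. Finally,
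\[
\X_\theta=\{g(\theta):g\in A(\X)\},\qquad
\|a\|_\theta=\inf\{\|g\|:g\in A(\X),\ g(\theta)=a\}.
\]

We shall quote two basic facts.

\smallskip
(a) $\X_\theta$ is a Banach space, continuously embedded in $\Sigma$ (\cite{BL}, th.~4.1.2; this follows from the maximum principle).\footnote{See note $\langle2\rangle$.}

(b) If $X$ is a Banach space and $u\in L^1(X)$, then $\|u(\cdot+s)-u\|_{L^1(X)}\to0$ as $s\to0$. (This is clear for step functions, which are dense.)

\section*{2. Averages along vertical segments.}

For $f\in H^\infty(\X)$ and $\delta>0$ put
\[
M_\delta f(z)=\frac1{2\delta}\int_{-\delta}^{\delta}f(z+it)\,dt\qquad(z\in S^i).
\]

\head{Lemma.} \emph{$M_\delta f$ extends to an element of $A(\X)$, with
\begin{equation*}
M_\delta f(k+iy)=\frac1{2\delta}\int_{y-\delta}^{y+\delta}f_k(t)\,dt. \tag{1}
\end{equation*}
In particular $\|M_\delta f\|\le\|f\|$.}

\head{Proof:} $M_\delta f$ is bounded and holomorphic in $S^i$. Define it on the boundary by (1). The right side of (1) is Lipschitz in $y$ as an $X_k$ valued function, and its norm is at most $\|f\|$. Formula (1) of sec.~1, with $\varphi$ the characteristic function of $(y-\delta,y+\delta)$, says that $M_\delta f(x+iy)\to M_\delta f(k+iy)$ in $\Sigma$ as $x\to k$, for each $y$. Since $f$ is bounded, $M_\delta f(x+iy)$ is Lipschitz in $y$ into $\Sigma$, uniformly in $x$. Hence $M_\delta f$ is continuous on $S$. $\square$

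\section*{3. Division by a Cauchy integral.}

For $h\in H^\infty(\X)$ put
\[
N(h)=\frac1\theta\int\|h_0(t)\|_{X_0}\,dt+\frac1{1-\theta}\int\|h_1(t)\|_{X_1}\,dt .
\]

\head{Lemma.} \emph{If $N(h)<\infty$, then $\|M_\delta h(\theta)\|_\theta\le N(h)$ for every $\delta>0$.}

\head{Proof:} Let $\eta>0$ and set
\begin{equation*}
F(z)=\eta+\int\frac{\|h_0(t)\|_{X_0}}{\delta+z-it}\,dt
+\int\frac{\|h_1(t)\|_{X_1}}{\delta+1+it-z}\,dt . \tag{1}
\end{equation*}
In the wider strip $-\delta<x<1+\delta$ the denominators have the positive real parts $\delta+x$ and $\delta+1-x$. So in that strip both integrals are holomorphic with nonnegative real part, and $|F|\ge\Real F\ge\eta$. At $z=k+iy$ we keep only the integral containing $h_k$, and in it only the range $|t-y|\le\delta$. By the lemma in sec.~2,
\begin{align*}
|F(k+iy)|&\ge\int_{y-\delta}^{y+\delta}\frac{\delta\,\|h_k(t)\|_{X_k}}{\delta^2+(y-t)^2}\,dt\\
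&\ge\frac1{2\delta}\int_{y-\delta}^{y+\delta}\|h_k(t)\|_{X_k}\,dt
\ \ge\ \|M_\delta h(k+iy)\|_{X_k}.
\end{align*}
Thus $(M_\delta h)/F$ lies in the unit ball of $A(\X)$. Evaluating at $\theta$ we get
\[
\|M_\delta h(\theta)\|_\theta\le|F(\theta)|\le\eta+N(h).
\]
Let $\eta\to0$. $\square$

\section*{4. The characterization of the Calder\'on space $\X_\theta$.}

\head{Theorem} (Peetre). \emph{The evaluation $f\mapsto f(\theta)$ maps $H^\infty(\X)$ onto $\X_\theta$, and for every $a\in\X_\theta$
\[
\|a\|_\theta=\inf\{\|f\|:f\in H^\infty(\X),\ f(\theta)=a\}.
\]}

\head{Proof:} As $A(\X)\subseteq H^\infty(\X)$ isometrically, we have only to show that
\begin{equation*}
f(\theta)\in\X_\theta\quad\text{and}\quad\|f(\theta)\|_\theta\le\|f\|\qquad(f\in H^\infty(\X)). \tag{1}
\end{equation*}

Suppose first that $N(f)<\infty$. Then $N(f-M_\delta f)\to0$ as $\delta\to0$, by (b) and formula (1) of sec.~2. The averages commute, so we have the identity, familiar from the theory of approximate units,
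\[
M_\delta f-M_\varepsilon f=M_\delta(f-M_\varepsilon f)-M_\varepsilon(f-M_\delta f).
\]
Applying the lemma in sec.~3 to each term on the right gives
\[
\|M_\delta f(\theta)-M_\varepsilon f(\theta)\|_\theta\le N(f-M_\varepsilon f)+N(f-M_\delta f)\longrightarrow0
\qquad(\delta,\varepsilon\to0).
\]
By (a), $M_\delta f(\theta)$ converges in $\X_\theta$, and its limit equals its limit in $\Sigma$, which is $f(\theta)$. Since $\|M_\delta f(\theta)\|_\theta\le\|M_\delta f\|\le\|f\|$, (1) follows.

For general $f$ take $m(z)=e^{\lambda(z-\theta)^2}$ with $\lambda>0$, so that $m(\theta)=1$ and $|m(z)|\le e^{\lambda(1-y^2)}$ on $S$. As $x\to k$ we have $m(x+it)\to m(k+it)$ uniformly for $t$ in the support of any test function. Hence $mf\in H^\infty(\X)$, with boundary values $m(k+it)f_k(t)$, and $N(mf)<\infty$. The case already treated gives $f(\theta)\in\X_\theta$ and $\|f(\theta)\|_\theta\le e^\lambda\|f\|$. Let $\lambda\to0$. $\square$

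\section*{5. Application to the second Calder\'on space $\X^\theta$.}

The proof of the theorem is now finished. As a supplement we show that the method needs strong measurability on one side of the strip only.

Following \cite{Pee}, sec.~5, let $H_\infty(\X)$ be defined like $H^\infty(\X)$, but with the right side of formula (1) of sec.~1 replaced by $T_k\varphi$, where $T_k:L^1\to X_k$ is a bounded operator. The norm is $\|f\|=\max_k\|T_k\|$. The lemma in sec.~2 holds for such $f$ with the same proof, the boundary values being $M_\delta f(k+iy)=(2\delta)^{-1}T_k\chi_{(y-\delta,y+\delta)}$. The next statement is implicit in \cite{Pee}, sec.~6.1.

\head{Proposition.} \emph{Let $f\in H_\infty(\X)$, and suppose that $T_0\varphi=\int f_0\varphi\,dt$ for some $f_0\in L^\infty(X_0)$. Then $f(\theta)\in\X_\theta$ and $\|f(\theta)\|_\theta\le\|f\|$.}

\head{Proof:} Let $h$ satisfy the same hypotheses, with $\|h\|\le2$ and $h_0\in L^1(X_0)$. Take $\eta>\theta^{-1}\|h_0\|_{L^1(X_0)}$ and define $F$ by formula (1) of sec.~3, omitting the second integral. Then $|F(\theta)|\le2\eta$, and $(M_\delta h)/F$ has boundary norms at most $1$ on $x=0$ and at most $2/\eta$ on $x=1$. So $\eta^{z-\theta}M_\delta h(z)/F(z)$ has norm at most $2\eta^{-\theta}$ in $A(\X)$, whence $\|M_\delta h(\theta)\|_\theta\le4\eta^{1-\theta}$. Taking the infimum over $\eta$,
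\begin{equation*}
\|M_\delta h(\theta)\|_\theta\le4\bigl(\theta^{-1}\|h_0\|_{L^1(X_0)}\bigr)^{1-\theta}. \tag{1}
\end{equation*}

If $f_0\in L^1(X_0)$, normalize $f$ so that $\|f\|\le1$. Then (1) applies to $f-M_\varepsilon f$ and $f-M_\delta f$, whose boundary values on $x=0$ tend to $0$ in $L^1(X_0)$ by (b). The identity in sec.~4 again shows that $M_\delta f(\theta)$ is Cauchy in $\X_\theta$, and we conclude as there. For general $f$ apply this to $mf$, whose boundary operators $\varphi\mapsto T_k(m(k+i\cdot)\varphi)$ have norm at most $e^\lambda\|f\|$, and let $\lambda\to0$. $\square$

\head{Remark.} If $X_0$ has the Radon--Nikodym property, every bounded $T_0:L^1\to X_0$ has the required form. By \cite{Pee}, sec.~5, the image of $H_\infty(\X)$ under evaluation at $\theta$ is $\X^\theta$. With this identification, which we use nowhere else, the proposition gives Peetre's result that $\X^\theta=\X_\theta$ for such pairs.

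\section*{\protect\underline{Notes.}}

$\langle1\rangle$. The limit in formula (1) of sec.~1 exists in norm for every bounded holomorphic $f:S^i\to\Sigma$. Indeed, for $\varphi\in C_c^\infty(\mathbb R)$ the Cauchy--Riemann equation gives
\[
\frac{d}{dx}\int f(x+it)\varphi(t)\,dt=i\int f(x+it)\varphi'(t)\,dt,
\]
which is bounded in $x$. In \cite{Pee}, sec.~2, the boundary distribution is introduced through Green's formula. Applying that formula in $\varepsilon<x<1-\varepsilon$ and letting $\varepsilon\to0$ shows that it is this same limit. So our $H^\infty(\X)$ is exactly Peetre's.

$\langle2\rangle$. In \cite{Cal} and \cite{BL} the boundary values are also required to vanish at infinity. Multiplication by $e^{\lambda(z-\theta)^2}$, with $\lambda\to0$, shows that this changes neither $\X_\theta$ nor its norm.

\begin{thebibliography}{9}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Grundlehren Math. Wiss. 223, Springer, 1976.

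\bibitem{Cal} A. P. Calder\'on, Intermediate spaces and interpolation, the complex method, \emph{Studia Math.} 24 (1964), 113--190.

\bibitem{Cw} M. Cwikel, Lecture notes on duality and interpolation spaces, arXiv:0803.3558.

\bibitem{CK} M. Cwikel and N. J. Kalton, Interpolation of compact operators by the methods of Calder\'on and Gustavsson--Peetre, arXiv:math/9210206.

\bibitem{Jon} P. W. Jones, $L^\infty$ estimates for the $\overline\partial$ problem in a half-plane, \emph{Acta Math.} 150 (1983), 137--152.

\bibitem{KZ} S. V. Kislyakov and I. K. Zlotnikov, Interpolation for intersections of Hardy-type spaces, arXiv:1903.09959.

\bibitem{LL} N. Lindemulder and E. Lorist, A discrete framework for the interpolation of Banach spaces, \emph{Adv. Math.} 440 (2024), 109506.

\bibitem{Pee} J. Peetre, $H^\infty$ and complex interpolation, Technical report, Lund, 1981; posted by P. G. Nilsson as arXiv:2501.09524.

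\bibitem{Pis} G. Pisier, \emph{Martingales in Banach Spaces}, Cambridge Stud. Adv. Math. 155, Cambridge University Press, 2016.

\end{thebibliography}

\end{document}
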